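\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{question}[mydef]{Question}

\newcommand{\K}{\mathbf{K}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\tp}{\mathbf{tp}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Nn}{\mathfrak{N}}

\title[Tameness from superstability]{Tameness from superstability in two successive cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
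\keywords{abstract elementary classes, superstability, good frames, tameness, symmetry}

\begin{document}

\begin{abstract}
We prove in ZFC that if an abstract elementary class is superstable in $\lambda$ and in $\lambda^+$, then orbital types over its saturated model of cardinality $\lambda^+$ are determined by their restrictions of size $\lambda$. If the class is categorical in $\lambda$, the same holds over every model of cardinality $\lambda^+$. This removes the hypothesis $2^\lambda < 2^{\lambda^+}$ from a theorem of Vasey, and replaces his two good frames by a weaker assumption.

When $2^\lambda < 2^{\lambda^+}$ or $\lambda^{\aleph_0} > \lambda^+$, and hence always when $\lambda = \aleph_0$, it is enough to assume amalgamation and stability in $\lambda^+$. We also show that superstability implies symmetry, and therefore uniqueness of limit models.
\end{abstract}

\maketitle

\tableofcontents

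\section{Introduction}

In an abstract elementary class (AEC), the lack of compactness leads one to develop stability theory one cardinal at a time. Two local versions of superstability are in common use. The first is Shelah's \emph{good $\lambda$-frame} \cite[Chapter II]{shelahbook}, an axiomatized forking relation for models of cardinality $\lambda$. The second is \emph{$\lambda$-superstability}, which goes back to Shelah and Villaveces \cite{shvi}. Besides amalgamation, joint embedding, no maximal models and stability in $\lambda$, it asks only that splitting have local character along chains of universal extensions.

The usual link between different cardinals is \emph{tameness} \cite{gv}. An AEC is $(\lambda, \lambda^+)$-tame if distinct types over a model of cardinality $\lambda^+$ already differ over a submodel of cardinality $\lambda$. It is $(\lambda, \lambda^+)$-\emph{weakly} tame if this holds over the saturated model. Given amalgamation in $\lambda^+$, tameness lifts a good $\lambda$-frame to a good $\lambda^+$-frame \cite{boney, jarden, bv}. Vasey \cite[6.8]{vasey} found a converse: if $2^\lambda < 2^{\lambda^+}$, then a categorical good $\lambda$-frame together with a good $\lambda^+$-frame implies $(\lambda, \lambda^+)$-tameness. We show that no cardinal arithmetic is needed.

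\textbf{Corollary \ref{frame-cor}.}
Let $\K$ be an AEC and let $\lambda \ge \LS(\K)$. If there are a good $\lambda$-frame on $\K_\lambda$ and a good $\lambda^+$-frame on $\K_{\lambda^+}$, then $\K$ is $(\lambda, \lambda^+)$-weakly tame. If $\K$ is also categorical in $\lambda$, then $\K$ is $(\lambda, \lambda^+)$-tame.

The frames are not needed either. Every good frame, type-full or not, gives superstability (Theorem \ref{frame-ss}), and the corollary comes from the following equivalence.

\textbf{Theorem \ref{main}} (abridged)\textbf{.}
Let $\K$ be a $\lambda$-superstable AEC. Then $\K$ is $\lambda^+$-superstable if and only if it has amalgamation in $\lambda^+$ and is $(\lambda, \lambda^+)$-weakly tame. If $\K$ is categorical in $\lambda$, the word ``weakly'' can be omitted.

One can then ask whether superstability in $\lambda^+$ can be lowered to stability. We prove that it can if $2^\lambda < 2^{\lambda^+}$, and also if $\lambda^{\aleph_0} > \lambda^+$ (Theorem \ref{stable-thm}). Thus under Vasey's cardinal arithmetic the second frame can be replaced by amalgamation and stability in $\lambda^+$. For $\lambda = \aleph_0$ this can be done in ZFC. We do not settle the case $\lambda^{\aleph_0} \le \lambda^+ < 2^\lambda = 2^{\lambda^+}$ of this further question.

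We also answer a question recorded in \cite[\S 2]{spectrum}.

\textbf{Theorem \ref{sym}.}
Every $\lambda$-superstable AEC has $\lambda$-symmetry.

This was known under additional hypotheses, such as tameness or assumptions on larger cardinals \cite{vandieren-sym, vandieren-sat, vv}. By a theorem of VanDieren, it implies that limit models are unique in every $\lambda$-superstable AEC.

Let us outline the proof of Theorem \ref{main}. Vasey uses $2^\lambda < 2^{\lambda^+}$ to obtain Shelah's uniqueness triples, which make nonforking amalgams of models unique. He then builds on work of Jarden and Shelah \cite{js, jarden}. We do without uniqueness of amalgams. The starting observation is that a model universal over $M$ is also universal over every submodel of $M$ of the same size. So to understand all extensions of a model of cardinality $\lambda^+$, it is enough to place one copy of it in general position inside a fixed saturated model. Section \ref{sat-sec} shows that this can be done. Section \ref{dom-sec} deduces a domination property, which lets us merge two types over models of cardinality $\lambda^+$ without creating forking. In Section \ref{tame-sec}, we use merging to copy a single failure of tameness along a tree, contradicting stability in $\lambda^+$.

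Several tools are borrowed. Towers are from \cite{shvi}. Our full chains adapt the full towers of \cite{gvv, spectrum} and the constructions of \cite[\S II.4]{shelahbook}. Decency is from \cite[\S 3]{vasey}, and our dominating pairs are modeled on the domination triples discussed there. The weak diamond argument of Section \ref{stable-sec} follows the pattern of \cite[I.3.8, \S II.5]{shelahbook}. The recent preprint \cite{openai} on eventual categoricity also works in ZFC, but it starts from categoricity in unboundedly many cardinals, and we do not use it.

We assume familiarity with AECs at the level of \cite{baldwin}. The other results that we quote are stated where they are needed, mostly in Section \ref{prelim-sec}.

\section{Preliminaries}\label{prelim-sec}

\subsection{Notational conventions}

Fix an AEC $\K$ and a cardinal $\lambda \ge \LS(\K)$. We write $\le$ for $\le_{\K}$, and all maps between models are $\K$-embeddings. We freely rename elements to turn an embedding into an inclusion. The orbital type of $a$ over $M$ in $N$ is $\tp(a/M; N)$, or just $\tp(a/M)$, and $\gS(M)$ is the set of types of single elements over $M$.

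A model is \emph{small} if it has cardinality $\lambda$ and \emph{large} if it has cardinality $\lambda^+$. A \emph{filtration} of a large model is an increasing continuous chain of small models, of length $\lambda^+$, with that model as its union. We write $M \prec N$ if $N$ is \emph{universal over} $M$. This means that $M \le N$, the two models have the same cardinality, and every extension of $M$ of that cardinality embeds into $N$ over $M$. In a cardinal where amalgamation holds, $M' \le M \prec N \le N'$ implies $M' \prec N'$.

The following is assumed throughout. It is part of the definitions of both $\lambda$-superstability and a good $\lambda$-frame.

\begin{hypothesis}\label{basic-hyp}
$\K_\lambda$ is nonempty and has amalgamation, joint embedding and no maximal models, and $\K$ is stable in $\lambda$.
\end{hypothesis}

\subsection{Saturated and limit models}

By a \emph{saturated} model we mean a large model that realizes all types over its small submodels. For a limit ordinal $\delta < \lambda^+$, a model is \emph{$(\lambda, \delta)$-limit over $A$} if it is the union of a $\prec$-increasing chain of length $\delta$ of small extensions of $A$. A \emph{limit model} is a model of this form for some $A$ and $\delta$. In particular, limit models are small.

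For the next facts see \cite[II.1.14, II.1.16]{shelahbook}, \cite[1.3.6]{shvi} and \cite[Chapters 10 and 11]{baldwin}.

\begin{fact}\label{basic-fact} \
\begin{enumerate}
\item Every small model has a $\prec$-extension that is a limit model. The union of a $\prec$-increasing chain of small models of length $\lambda^+$ is saturated. Every small or large model has a saturated extension. If $\K$ has amalgamation in $\lambda^+$ and is stable in $\lambda^+$, then every large model has a saturated $\prec$-extension.
\item\label{homog} Let $M$ be saturated. Every small model embeds into $M$. If $A \le D$ are small, $f : A \to M$, $\bar a$ is a finite tuple in $D$, and $\bar c \in M$ realizes $f(\tp(\bar a / A; D))$, then $f$ extends to a map $D \to M$ sending $\bar a$ to $\bar c$. Two saturated models are isomorphic over any common small submodel.
\item\label{bnf} Take two $\prec$-increasing chains of small models whose lengths are limit ordinals of the same cofinality. There is an isomorphism between their unions under which each member of either chain is contained in a member of the other. It can be taken over any common small submodel of the first members.
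\item\label{omega} An increasing $\omega$-sequence of types over small models has an upper bound over the union of the models.
\end{enumerate}
\end{fact}

\subsection{Superstability and frames}

Let $M \le N$ with $M \in \K_\mu$. A type $p \in \gS(N)$ \emph{does not $\mu$-split over} $M$ if $f(p \rest N_1) = p \rest N_2$ whenever $M \le N_\ell \le N$, $N_\ell \in \K_\mu$, and $f : N_1 \cong N_2$ fixes $M$. This is preserved by enlarging $M$ and by restricting $p$. The proof of the following fact uses only Hypothesis \ref{basic-hyp}.

\begin{fact}[{\cite[3.3]{sh394}, see also \cite[12.5]{baldwin}}]\label{split-fact}
If $M$ is saturated and $p \in \gS(M)$, then $p$ does not $\lambda$-split over some small submodel of $M$.
\end{fact}

\begin{defin}
For $\mu \ge \LS(\K)$, the class $\K$ is \emph{$\mu$-superstable} if Hypothesis \ref{basic-hyp} holds with $\mu$ in place of $\lambda$ and the following holds. For every limit $\delta < \mu^+$ and every $\prec$-increasing continuous chain $\seq{M_i : i \le \delta}$ in $\K_\mu$, each $p \in \gS(M_\delta)$ does not $\mu$-split over some $M_i$ with $i < \delta$.
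\end{defin}

Suppose $\K$ is $\lambda$-superstable and $A \le B$ are limit models. A type $p \in \gS(B)$ \emph{does not fork over} $A$ if it does not $\lambda$-split over some $A_0 \prec A$.

\begin{fact}[{\cite{ss-tame, uq}, collected in \cite[\S 2]{spectrum}}]\label{fork-fact}
Assume that $\K$ is $\lambda$-superstable. Over limit models, nonforking is invariant, monotonic and transitive. Moreover:
\begin{enumerate}
\item If $A \le B$ are limit models, each $p \in \gS(A)$ has a unique extension $p_B \in \gS(B)$ that does not fork over $A$. If $p$ is not algebraic, neither is $p_B$.
\item Local character: if $B$ is the union of a $\prec$-increasing chain $\seq{B_i : i < \delta}$ of limit models, where $\delta < \lambda^+$ is a limit ordinal, then each type over $B$ does not fork over some $B_i$.
\item Continuity: for such a chain and $p \in \gS(B_0)$, an element that realizes every $p_{B_i}$ realizes $p_B$.
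\end{enumerate}
\end{fact}

Local character and Fact \ref{basic-fact}(\ref{omega}) give:

\begin{remark}\label{wf}
In a $\lambda$-superstable AEC, there do not exist limit models $B_0 \prec B_1 \prec \cdots$ and types $p_n \in \gS(B_n)$ such that each $p_{n+1}$ is a forking extension of $p_n$.
\end{remark}

Good $\lambda$-frames are as in \cite[II.2.1]{shelahbook}, except that, following \cite{js, vasey}, no superlimit is required. We use only the following. A good $\lambda$-frame on $\K_\lambda$ specifies a class of nonalgebraic \emph{basic} types and a nonforking relation for them. The properties in Fact \ref{fork-fact} hold for basic types, over arbitrary small models and along arbitrary increasing chains. A type that does not fork over some model is basic. Finally, basic types are \emph{dense}: a proper small extension of a small model $A$ realizes a basic type over $A$. The frame is \emph{type-full} if all nonalgebraic types are basic.

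\subsection{Tameness}

We say that $\K$ is \emph{tame over} a large model $M$ if any two types in $\gS(M)$ that agree on all small submodels of $M$ are equal. Thus $(\lambda, \lambda^+)$-tameness is tameness over all large models, and $(\lambda, \lambda^+)$-weak tameness is tameness over saturated ones.

\begin{defin}
Assume that $\K$ is $\lambda$-superstable. Let $M$ be saturated and let $A \le M$ be a limit model. A type $q \in \gS(M)$ is \emph{based on} $A$ if $q \rest B$ does not fork over $A$ for every limit model $B$ with $A \le B \le M$.
\end{defin}

Two types that are based on $A$ and agree on $A$ agree on all small submodels. A type based on $A$ is based on every larger limit model. If $q$ is based on $B \ge A$ and $q \rest B$ does not fork over $A$, then $q$ is based on $A$.

\begin{lem}\label{based}
Assume that $\K$ is $\lambda$-superstable. Let $\seq{M_j : j < \lambda^+}$ be a $\prec$-increasing filtration of a saturated model $M$ by limit models.
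\begin{enumerate}
\item Every $q \in \gS(M)$ is based on some $M_j$.
\item Every $p \in \gS(M_0)$ has an extension to $M$ that is based on $M_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By local character and Fodor's lemma, there is $j$ such that $q \rest M_i$ does not fork over $M_j$ for unboundedly many $i$. Now use monotonicity.

(2) Take a small extension of $M_0$ containing a realization $a$ of $p$. Amalgamate it successively with the $M_j$ so that $a$ realizes $p_{M_j}$, using continuity at limit stages. The type of $a$ over $M$ in the direct limit is as required.
\end{proof}

\section{From good frames to superstability}\label{tower-sec}

This section sets up the towers used in the rest of the paper. We treat two cases at once: either (a) $\K$ is $\lambda$-superstable, and we call every type over a limit model basic; or (b) there is a good $\lambda$-frame on $\K_\lambda$, and ``basic'' and ``fork'' refer to the frame.

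\begin{defin} \
\begin{enumerate}
\item A \emph{tower} in a model $D$ is a sequence $T = \seq{(A_s, a_s) : s \in I}$, where $I$ is a nonempty well-ordering of size at most $\lambda$, each $A_s \le D$ is a limit model, $a_s \in D$ has a basic type over $A_s$, and $s < t$ implies $A_s \le A_t$ and $a_s \in A_t$. Its \emph{base} is $A_{\min I}$.
\item A tower $T' = \seq{(A_s', a_s') : s \in I'}$ \emph{extends} $T$ if $I$ is a suborder of $I'$ with the same minimum and, for $s \in I$, we have $a_s' = a_s$, $A_s \le A_s'$, and $\tp(a_s / A_s')$ does not fork over $A_s$.
\item The extension is \emph{ample} if $I' = I$, $A_s \prec A_s'$ for all $s$, and $\bigcup_{t < s} A_t' \prec A_s'$ for $s > \min I$.
\item Let $B \le D$ be small, and let $D_0 \le D$ be a small model containing $T$ and $B$. We say that $T$ is \emph{generic over} $B$ if, in some small extension of $D_0$, the tower $T$ has an extension indexed by $I$ whose base contains $B$.
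\end{enumerate}
\end{defin}

By amalgamation, genericity does not depend on $D_0$. It is preserved by embeddings and by shrinking $B$. Extension of towers is transitive. Consider a chain of towers, of limit length less than $\lambda^+$, in which each model $A_s$ grows $\prec$-increasingly and the union of the index sets is well-ordered. By continuity, its coordinatewise union is a tower extending every member of the chain.

The next definition is a version, for a single pair of models, of \cite[3.1]{vasey}.

\begin{defin}
A pair $M \le N$ of saturated models is \emph{decent} if, for all limit models $A \le M$ and $A \le B \le N$ and every basic $p \in \gS(A)$, the type $p_B$ is realized in $M$.
\end{defin}

The pair $M \le M$ is always decent.

\begin{lem}\label{copy}
Let $M \le N$ be decent. Let $T$ be a tower with base $A$ in a small model $D$, let $f_0 : A \to M$, and let $B \le N$ be a limit model with $f_0[A] \prec B$. Then $f_0$ extends to $f : D \to M$ such that $f(T)$ has an ample extension in $N$ with base $B$.
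\end{lem}
\begin{proof}
Write $T = \seq{(A_s, a_s) : s \in I}$. Add a last index $\infty$ with $A_\infty = D$. We define $f \rest A_s$ and $A_s' \le N$ by induction, starting with $f_0$ and $B$.

Suppose $f \rest A_s$ is defined and $\min I < s < \infty$. Let $A_s' \le N$ be a limit model that is universal over a small model containing $f[A_s]$ and all $A_t'$ with $t < s$.

Once $A_s'$ is chosen, decency gives $c \in M$ realizing the nonforking extension of $f(\tp(a_s / A_s))$ to $A_s'$. By Fact \ref{basic-fact}(\ref{homog}), extend $f$ to the next model of the tower so that $f(a_s) = c$. At a limit index $s$, extend the union of the earlier maps to $A_s$ using saturation of $M$.
\end{proof}

\begin{lem}\label{extend}
Let $T$ be a tower with base $A$ in a small model $D$.
\begin{enumerate}
\item\label{ample} In some small extension of $D$, the tower $T$ has an ample extension whose base is $(\lambda, \omega)$-limit over $A$.
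\item\label{gen-ext} Suppose $T$ is generic over $C \le D$, and $g : C \to B$ with $B$ small. Then $g$ extends to a map $g'$ from $D$ into a small extension of $B$ such that $g'(T)$ is generic over $B$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply Lemma \ref{copy} with $M = N$ a saturated extension of $A$, and rename.

(2) Enlarge $D$ so that it contains an extension $T'$ of $T$ with base $A' \ge C$. Let $M \ge B$ be saturated and extend $g$ to $f_0 : A' \to M$. Apply Lemma \ref{copy} to $T'$, with $N = M$ and a limit model that is universal over a small model containing $B$ and $f_0[A']$.
\end{proof}

For $i < \lambda^+$, let $I_i$ be the set $\lambda \times (\lambda \cdot (1+i))$, ordered lexicographically. Here $\cdot$ is ordinal multiplication.

\begin{defin}
Let $S = \seq{(A_s, a_s) : s \in I_i}$ be a tower. A \emph{successor} of $S$ is a tower $\seq{(A_s^+, a_s^+) : s \in I_{i+1}}$ extending $S$ such that:
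\begin{enumerate}
\item $A_s \prec A_s^+$ for $s \in I_i$.
\item For each $\beta < \lambda$ and each basic $p \in \gS(A_{(\beta, 0)})$, there is $s = (\beta, \xi) \in I_{i+1}$ such that $a_s^+$ realizes $p_{A_s^+}$.
\end{enumerate}
A \emph{full chain} is a sequence of pairs $(S^i, N_i)$ such that the $N_i$ form an increasing continuous chain of small models, $S^i$ is a tower in $N_i$ indexed by $I_i$, $S^{i+1}$ is a successor of $S^i$, and $S^i$ is the union of the earlier towers when $i$ is a limit.
\end{defin}

\begin{lem}\label{full} \
\begin{enumerate}
\item\label{succ} Let $S'$ extend $S$, both indexed by $I_i$, in a small model $D$. In some small extension of $D$ there is a successor of $S$ that extends $S'$ and whose base is $(\lambda, \omega)$-limit over the base of $S'$.
\item\label{full-univ} In a full chain with bases $M_i$, we have $M_\delta \prec N_\delta$ for every limit $\delta$.
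\end{enumerate}
\end{lem}
\begin{proof}
(1) Take an ample extension $S''$ of $S'$ as in Lemma \ref{extend}(\ref{ample}). For $\beta < \lambda$, the model $A''_{(\beta+1, 0)}$ is universal over $U_\beta := \bigcup_\xi A''_{(\beta, \xi)}$. Build a tower of length $\lambda$ above $U_\beta$ whose elements realize nonforking extensions of all the basic types over $A_{(\beta, 0)}$. There are at most $\lambda$ such types. Embed this tower into $A''_{(\beta+1, 0)}$ over $U_\beta$, and place it at the new indices with first coordinate $\beta$.

(2) Let $P_\beta$ be the model of $S^\delta$ with index $(\beta, 0)$. By local character, a basic type over $P_\beta$ is the nonforking extension of a basic type over the corresponding model of some $S^i$, $i < \delta$. It is therefore realized by one of the elements of $S^{i+1}$ with first coordinate $\beta$. So $P_{\beta+1}$ realizes all basic types over $P_\beta$.

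It follows, as in \cite[II.4.3]{shelahbook}, that $P := \bigcup_{\beta < \lambda} P_\beta$ is universal over $P_0 = M_\delta$. We recall the argument. Given a small $D_0 \ge P_0$, build increasing small models $D_\beta$ and increasing maps $g_\beta : P_\beta \to D_\beta$ for $\beta < \lambda$, with $g_0 = \id$. Use bookkeeping so that each element of each $D_\beta$ is considered at unboundedly many later stages. If $b$ is considered at stage $\beta$ and its type over $g_\beta[P_\beta]$ is basic, put $b$ in the range of $g_{\beta+1}$.

Then $g := \bigcup_\beta g_\beta$ maps $P$ onto $\bigcup_\beta D_\beta$. In case (a) this is immediate. In case (b), if it failed then by density some $b \notin g[P]$ would have a basic type over $g[P]$. By local character its type over $g[P_\beta]$ would be basic for all large enough $\beta$, so $b$ would have been put in the range. Thus $g^{-1}$ embeds $D_0$ into $P$ over $P_0$.
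\end{proof}

For type-full frames, the next theorem is known, because nonforking implies nonsplitting \cite[4.2]{bgkv}. The point is to cover the types that are not basic.

\begin{thm}\label{frame-ss}
If there is a good $\lambda$-frame on $\K_\lambda$, then $\K$ is $\lambda$-superstable.
\end{thm}
\begin{proof}
Take a full chain $\seq{(S^i, N_i) : i < \lambda^+}$ with bases $M_i$. Let $M := \bigcup_i M_i$ and $N := \bigcup_i N_i$. Then $M$ is saturated. By Fact \ref{split-fact}, for each $a \in N$ there is $h(a) < \lambda^+$ such that $\tp(a/M; N)$ does not $\lambda$-split over $M_{h(a)}$. Let $C$ be the club of limit $\delta$ such that $h(a) < \delta$ for all $a \in N_\delta$.

For $\delta \in C$, every type over $M_\delta$ is realized in $N_\delta$ by Lemma \ref{full}(\ref{full-univ}). Hence it does not $\lambda$-split over some $M_i$ with $i < \delta$. Every infinite regular cardinal $\theta \le \lambda$ is the cofinality of some $\delta \in C$. By Fact \ref{basic-fact}(\ref{bnf}), the same conclusion holds for every $\prec$-increasing chain of small models of limit length less than $\lambda^+$.
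\end{proof}

From now on, $\K$ is $\lambda$-superstable and we are in case (a).

\section{From superstability to symmetry}\label{sym-sec}

Let $A$ be a limit model and let $p, q \in \gS(A)$. Consider the pairs $(a, b)$ such that $a$ realizes $p$ and $b$ realizes $q_B$ for some limit model $B \ge A$ containing $a$. Any two such pairs have the same type over $A$. To see this, amalgamate the two models $B$ over $A$ so as to identify the first coordinates, and realize the nonforking extension of $q$ to a limit model containing the amalgam. We write $p \otimes q$ for this common type. Conversely, each realization of $p \otimes q$ has a witness $B$ in some extension of the ambient model.

\begin{defin}
The types $p$ and $q$ \emph{commute} if $(b, a)$ realizes $q \otimes p$ for some (equivalently, every) realization $(a, b)$ of $p \otimes q$. The class $\K$ has \emph{$\lambda$-symmetry} if any two types over a limit model commute.
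\end{defin}

This is a restatement of the definition in \cite[\S 2]{spectrum}, which is equivalent to VanDieren's original one by \cite[2.18]{uq}.

\begin{thm}\label{sym}
Every $\lambda$-superstable AEC has $\lambda$-symmetry.
\end{thm}
\begin{proof}
Suppose $p, q \in \gS(A)$ do not commute. We find a limit model $B \succ A$ and types $p', q' \in \gS(B)$ that do not commute, with $p'$ a forking extension of $p$. Iterating this contradicts Remark \ref{wf}.

Build $\prec$-increasing continuous chains of limit models $\seq{M_i : i < \lambda^+}$ and $\seq{N_i : i < \lambda^+}$, and an element $e \in N_0$, such that $M_0 = A$, $M_i \le N_i$, and $e$ realizes $q_{M_i}$ for all $i$. At a successor stage, amalgamate a limit $\prec$-extension of $M_i$ with $N_i$ so that $e$ realizes the nonforking extension of $q$. At limit stages use continuity.

Choose $a_i, b_i \in M_{i+1}$ realizing $p_{M_i}$ and $q_{M_i}$ respectively. For limit $i$, the types of $a_i$ and $b_i$ over $N_i$ do not fork over some $N_k$ with $0 < k < i$. By Fodor's lemma and stability, there are a stationary set $E$, an ordinal $k > 0$ and types $p', q' \in \gS(N_k)$ such that $a_i$ realizes $p'_{N_i}$ and $b_i$ realizes $q'_{N_i}$ for all $i \in E$. Let $B := N_k$, and fix $i < j$ in $E$.

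The pair $(a_i, e)$ realizes $p \otimes q$. If $p'$ did not fork over $A$, then $a_i$ would realize $p_{N_i}$. Then $(e, a_i)$ would realize $q \otimes p$, and $p, q$ would commute. So $p'$ forks over $A$.

The pair $(a_i, b_j)$ realizes both $p \otimes q$ and $p' \otimes q'$. The pair $(b_i, a_j)$ realizes both $q \otimes p$ and $q' \otimes p'$. If $p', q'$ commuted, then $(b_j, a_i)$ and $(b_i, a_j)$ would have the same type over $B$, hence over $A$. Again $p, q$ would commute. So $p', q'$ do not commute.
\end{proof}

VanDieren \cite{vandieren-sym} proved that $\lambda$-superstability and $\lambda$-symmetry imply uniqueness of limit models (see also \cite[2.7]{spectrum}). Therefore:

\begin{cor}\label{uq-lim}
In a $\lambda$-superstable AEC, any two limit models are isomorphic. If both are limit over $A$, then they are isomorphic over $A$.
\end{cor}

This corollary will be used only in Lemma \ref{wd}.

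\section{When is a union of saturated models saturated?}\label{sat-sec}

Vasey \cite[\S 3]{vasey} showed that, for a good $\lambda$-frame, saturated models are closed under unions of chains exactly when the frame is decent. He derived decency from a good $\lambda^+$-frame. We derive it from the following weaker hypothesis, which stays in force through Lemma \ref{main-lem}.

\begin{hypothesis}\label{hyp}
$\K$ is $\lambda$-superstable, has amalgamation in $\lambda^+$, and is stable in $\lambda^+$. We fix saturated models $\Mm \prec \Nn$ and a filtration $\seq{\Nn_j : j < \lambda^+}$ of $\Nn$.
\end{hypothesis}

\begin{remark}\label{univ}
If $M \le N$ are large, then every $f : M \to \Mm$ extends to a map $N \to \Nn$. Indeed, amalgamate $N$ with $\Mm$ along $f$, and embed the result into $\Nn$ over $\Mm$.
\end{remark}

Fix for the moment a limit model $A$ and a type $p \in \gS(A)$. Let $A \le M \le N$ with $M$ saturated and $N$ large, and let $B$ be a limit model with $A \le B \le N$. Call $r \in \gS(B)$ \emph{frequent in $M$} if, for every limit model $C$ with $A \le C \le M$, some element of $M$ realizes both $p_C$ and $r$.

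\begin{lem}\label{average}
Exactly one type over $B$ is frequent in $M$.
\end{lem}
\begin{proof}
Suppose that no type is frequent, and choose a witness $C_r$ for each $r \in \gS(B)$. By stability, some limit model $C \le M$ contains all the $C_r$. If $c \in M$ realizes $p_C$, then $c$ contradicts the choice of $C_r$ for $r = \tp(c/B)$.

Now suppose that $r_0$ and $r_1$ are frequent. Inside $M$, build a $\prec$-increasing continuous chain of limit models $\seq{C_j : j < \lambda^+}$ with $C_0 = A$, and elements $d_j, e_j \in C_{j+1}$, such that:
\begin{enumerate}
\item $(d_j, e_j)$ realizes $p_{C_j} \otimes p_{C_j}$.
\item $d_j$ realizes $r_0$ and $e_j$ realizes $r_1$.
\end{enumerate}
This uses frequency twice at each step.

We define $f : \bigcup_j C_j \to \Mm$ so that $f(d_j)$ and $f(e_j)$ have the same type over $\Nn_j$ for every $j$. Suppose $f \rest C_j$ is given. In $\Mm$, choose an increasing chain of limit models $\seq{E_\xi : \xi < \lambda^+}$ above $f[C_j]$, and elements $c_\xi \in E_{\xi+1}$ realizing $f(p)_{E_\xi}$. By stability in $\lambda$, there are $\xi < \zeta$ such that $c_\xi$ and $c_\zeta$ have the same type over $\Nn_j$. The pair $(c_\xi, c_\zeta)$ realizes $f(p_{C_j} \otimes p_{C_j})$. So we can extend $f$ to $C_{j+1}$, sending $(d_j, e_j)$ to $(c_\xi, c_\zeta)$. At limit stages take unions.

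By Remark \ref{univ}, $f$ extends to a map $N \to \Nn$. For some $j$ we have $f[B] \le \Nn_j$. Then $d_j$ and $e_j$ have the same type over $B$, so $r_0 = r_1$.
\end{proof}

Write $\Av(B, M)$ for the frequent type. It does not change when $N$ is enlarged. If $B \le B'$, then $\Av(B', M)$ extends $\Av(B, M)$. If $B \le M$, then $\Av(B, M) = p_B$.

\begin{thm}\label{decent}
Every pair $M \le N$ of saturated models is decent.
\end{thm}
\begin{proof}
It suffices to show, for $A$ and $p$ as above, that $\Av(B, M) = p_B$ always holds. Suppose it fails for some $M$ and $B$. All saturated extensions of $A$ are isomorphic over $A$, so each of them has such a $B$ in some large extension. Hence there is an increasing chain $\seq{M^k : k < \lambda^+}$ of saturated extensions of $A$, with limit models $B^k \le M^{k+1}$, such that
\[
\Av(B^k, M^k) \ne p_{B^k} \quad \text{for all } k < \lambda^+ .
\]
The union of this chain is saturated. So every saturated extension of $A$ is the union of a chain of this kind.

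\underline{Claim}: Let $A \le M \le N$ with $M, N$ saturated, and let $A \le B \le N$ with $B$ limit. There are a saturated $M'$ with $A \le M' \le M$ and a limit model $B'$ with $B \prec B' \le N$ such that $\Av(B', M')$ is a forking extension of $\Av(B, M)$.

\underline{Proof of Claim}: Write $M = \bigcup_k M^k$ as above. By stability, one type $r$ equals $\Av(B, M^k)$ for unboundedly many $k$. Each small submodel of $M$ lies in one of these $M^k$, so $r$ is frequent in $M$. That is, $r = \Av(B, M)$.

Fix one such $k$, and a limit model $B'$ with $B \prec B' \le N$ and $B^k \le B'$. Both $\Av(B', M)$ and $\Av(B', M^k)$ extend $r$. They differ over $B^k$, because $B^k \le M$ gives $\Av(B^k, M) = p_{B^k}$. So one of them forks over $B$. $\dagger_{\text{Claim}}$

Starting with $M = N$ and $B = A$, apply the claim $\omega$ times inside $N$. This contradicts Remark \ref{wf}.
\end{proof}

\begin{cor}\label{union}
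Let $\delta < \lambda^{++}$ be a limit ordinal, let $\seq{M^i : i < \delta}$ be an increasing chain of saturated models, and let $M$ be its union.
\begin{enumerate}
\item $M$ is saturated.
\item Each $q \in \gS(M)$ is based on a submodel of some $M^i$.
\item If $q \in \gS(M)$ and every $q \rest M^i$ is based on $A \le M^0$, then $q$ is based on $A$.
\end{enumerate}
\end{cor}
\begin{proof}
We may assume that $\delta$ is regular. If $\delta = \lambda^+$, each small submodel of $M$ lies in some $M^i$, and all three statements follow (using Lemma \ref{based} for the second).

Let $\delta \le \lambda$. Given a small $C \le M$, choose a $\prec$-increasing chain of limit models $C_i \le M^i$ with $C \cap M^i \subseteq C_i$. Then $C \le C_\delta := \bigcup_i C_i$.

For (1), extend a given type over $C$ to $C_\delta$. The extension does not fork over some $C_i$, so it is realized in $M^i$ by Theorem \ref{decent}. For (2), take $C$ such that $q$ is based on $C$, and apply local character to $q \rest C_\delta$. For (3), take any limit model $C \ge A$ and apply continuity.
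\end{proof}

\section{Domination}\label{dom-sec}

We first show that a sequence of towers inside a large model is almost always generic over a filtration of any given extension.

\begin{lem}\label{reflect}
Let $M \le N$ be large, with filtrations $\seq{M_i : i < \lambda^+}$ and $\seq{N_i : i < \lambda^+}$. For each $i$, let $T_i$ be a tower in $M_{i+1}$ whose base contains $M_i$. Then $T_i$ is generic over $N_i$ for all $i$ in some club.
\end{lem}
\begin{proof}
We define $f : M \to \Mm$ along the filtration. Given $f \rest M_i$, first extend it to the base of $T_i$. The pair $\Mm \le \Nn$ is decent by Theorem \ref{decent}. So by Lemma \ref{copy} we can extend $f$ to $M_{i+1}$ in such a way that $f(T_i)$ is generic over $\Nn_i$.

By Remark \ref{univ}, $f$ extends to a map $N \to \Nn$. We have $f[N_i] \le \Nn_i$ for all $i$ in some club, and for these $i$ the tower $T_i$ is generic over $N_i$.
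\end{proof}

\begin{defin}
A \emph{pair over $A$} is a pair $(S, P)$, where $P$ is a small model and $S$ is a tower in $P$ with base $A$. It is \emph{dominating} if the following holds whenever $P \le D$ and $B \le D$ are all small and $S$ is generic over $B$: every tower in $B$ whose base contains $A$ is generic over $P$.
\end{defin}

\begin{lem}\label{dom}
Over every limit model $A$ there is a dominating pair $(S, P)$ with $A \prec P$.
\end{lem}
\begin{proof}
We build a full chain $\seq{(S^i, N_i) : i < \lambda^+}$, with bases $M_i$, and towers $T_i$ such that:
\begin{enumerate}
\item $T_i$ is a tower in $M_{i+1}$ whose base contains $M_i$.
\item If $(S^i, N_i)$ is not dominating, then $T_i$ is not generic over $N_i$.
\end{enumerate}

\underline{This is possible}: Suppose $(S^i, N_i)$ is not dominating. Then in some small $D \ge N_i$ there are an extension $S'$ of $S^i$ indexed by $I_i$, and a tower $T_i$ in the base of $S'$, such that the base of $T_i$ contains $M_i$ and $T_i$ is not generic over $N_i$. If instead $(S^i, N_i)$ is dominating, let $D := N_i$, $S' := S^i$, and $T_i := \seq{(M_i, a)}$ for any $a \in M_i$. In both cases, Lemma \ref{full}(\ref{succ}) gives $N_{i+1} \ge D$ and a successor $S^{i+1}$ of $S^i$ that extends $S'$.

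\underline{This is enough}: By Lemma \ref{reflect}, $(S^\delta, N_\delta)$ is dominating for all $\delta$ in a club of limit ordinals. For these $\delta$ we have $M_\delta \prec N_\delta$ by Lemma \ref{full}(\ref{full-univ}), and $M_\delta$ is a $(\lambda, \delta)$-limit model. Choosing $\delta$ of the right cofinality, we get $M_\delta \cong A$.
\end{proof}

\begin{defin}
Let $M \le N$ be large. A \emph{resolution} of $M \le N$ consists of filtrations $\seq{M_j : j < \lambda^+}$ of $M$ and $\seq{N_j : j < \lambda^+}$ of $N$ with $M_j \le N_j$, together with pairs $(S_j, P_j)$ over $M_j$, such that $M_{j+1} \le P_j \le N_{j+1}$ and $S_j$ is generic over $N_j$.
\end{defin}

Every tail of a resolution is again a resolution.

\begin{lem}\label{res}
Let $\mathcal C$ be a class of pairs that is closed under isomorphism. Assume that over every limit model $A$ there is $(S, P) \in \mathcal C$ with $A \prec P$. Let $M \le N$ be large, and let $\seq{M_j : j < \lambda^+}$ be a filtration of $M$ by limit models. Then for some large $N' \ge N$, there is a resolution of $M \le N'$ that uses this filtration of $M$ and pairs from $\mathcal C$.
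\end{lem}
\begin{proof}
Choose $(S_j, P_j) \in \mathcal C$ over $M_j$ with $M_j \prec P_j$. After renaming, $M_{j+1} \le P_j$. We define $f : M \to \Mm$ and a filtration $\seq{N_j : j < \lambda^+}$ of $\Nn$ with $f[M_j] \le N_j$.

Suppose $f \rest M_j$ and $N_j$ are given. By Theorem \ref{decent} and Lemma \ref{copy}, $f \rest M_j$ extends to $g_j : P_j \to \Mm$ with $g_j(S_j)$ generic over $N_j$. Put $f \rest M_{j+1} := g_j \rest M_{j+1}$, and let $N_{j+1}$ contain $N_j$, $\Nn_j$ and $g_j[P_j]$. At limit stages take unions.

This gives a resolution of $f[M] \le \Nn$. Extend $f$ to $N \to \Nn$ by Remark \ref{univ}, and rename so that $f$ is an inclusion.
\end{proof}

The next lemma merges two pairs of large models while keeping given elements independent. It is our substitute for uniqueness of nonforking amalgams.

\begin{lem}\label{merge}
Let $n \in \{1, 2\}$. For $\ell < n$, fix a resolution of $M^\ell \le N^\ell$ by dominating pairs, with filtrations $\seq{M^\ell_j : j < \lambda^+}$ and $\seq{N^\ell_j : j < \lambda^+}$. Let $T = \seq{(A_s, a_s) : s \in I}$ be a tower with base $A$ in a small model $D_0$, and assume that no $\tp(a_s / A_s)$ forks over $A$. Let $g_0^\ell : N_0^\ell \to D_0$ satisfy $g_0^\ell[M_0^\ell] = A$.

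Then there are a large $D \ge D_0$, maps $g^\ell : N^\ell \to D$ extending $g_0^\ell$, and a saturated $M^* \le D$ containing every $g^\ell[M^\ell]$, such that every $\tp(a_s / M^*)$ is based on $A$.
\end{lem}
\begin{proof}
We build an increasing continuous chain of small models $D_j$, increasing maps $g_j^\ell : N_j^\ell \to D_j$, and towers $T_j$ in $D_j$ indexed by $I$, such that:
\begin{enumerate}
\item $T_0 = T$, $T_{j+1}$ is an ample extension of $T_j$, and we take unions at limits.
\item The base of $T_j$ contains $g_j^\ell[M_j^\ell]$ for each $\ell < n$.
\end{enumerate}

\underline{This is possible}: Only the successor step needs an argument. Let $(S, P)$ be the $j$th pair of the resolution of $M^0 \le N^0$. Since $S$ is generic over $N_j^0$, Lemma \ref{extend}(\ref{gen-ext}) extends $g_j^0$ to a map $g_{j+1}^0$, from $N_{j+1}^0$ into a small extension of $D_j$, such that $g_{j+1}^0(S)$ is generic over $D_j$.

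Now $T_j$ is a tower in $D_j$ whose base contains the base of $g_{j+1}^0(S)$. By domination, $T_j$ is generic over $g_{j+1}^0[P]$. So in a further small extension, $T_j$ has an extension whose base contains $g_{j+1}^0[M_{j+1}^0]$.

If $n = 2$, repeat this for $\ell = 1$, using the new model and the new tower. Finally, take an ample extension.

\underline{This is enough}: Let $D := \bigcup_j D_j$ and $g^\ell := \bigcup_j g_j^\ell$. Let $M^*$ be the union of the bases of the $T_j$. These bases are $\prec$-increasing, so $M^*$ is saturated. By transitivity and monotonicity, the type of $a_s$ over each of them does not fork over $A$.
\end{proof}

\section{From superstability to tameness}\label{tame-sec}

We isolate the one additional property of $\lambda^+$ that the proof needs.

\begin{defin}
$\K$ has \emph{large extension} if, whenever $M \le N$ are saturated and $q \in \gS(M)$ is based on $A$, some extension of $q$ to $N$ is based on $A$.
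\end{defin}

\begin{lem}\label{ss-ext}
If $\K$ is $\lambda^+$-superstable, then $\K$ has large extension.
\end{lem}
\begin{proof}
Let $M$, $N$, $q$ and $A$ be as in the definition. By Corollary \ref{union}, the union of a $\prec$-increasing $\omega$-chain of saturated extensions of $A$ is saturated. So we can write $M = \bigcup_{n < \omega} M^n$ for such a chain. Choose $n$ such that $q$ does not $\lambda^+$-split over $M^n$, and choose $f : N \to M$ fixing $M^n$. The type $f^{-1}(q \rest f[N])$ is based on $A$. It extends $q$, because nonsplitting gives $f(q) = q \rest f[M]$.
\end{proof}

\begin{lem}\label{main-lem}
Assume Hypothesis \ref{hyp} and large extension. Then $\K$ is tame over every large model that has a filtration by limit models.
\end{lem}
\begin{proof}
We first treat saturated models. Suppose that $M^0$ is saturated and that $p \ne q$ in $\gS(M^0)$ agree on all small submodels. By Lemma \ref{based}, both are based on some limit model $A$. Let $u := p \rest A$. For a saturated $M \ge A$, let $X(M)$ be the set of types over $M$ that extend $u$ and are based on $A$.

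\underline{Claim}: For every saturated $M^1 \ge A$ and every $r \in X(M^1)$, there is a saturated $M^* \ge M^1$ such that $r$ has two distinct extensions in $X(M^*)$.

\underline{Proof of Claim}: Realize $r$ by an element $a$ of a saturated extension of $M^1$. By large extension, $r$ extends to a type over that extension which is based on $A$. Realize this type by $a'$ in a large model $N^1$. Then $a$ and $a'$ both realize $r$, and $(a, a')$ realizes $u_C \otimes u_C$ for every limit model $C$ with $A \le C \le M^1$.

In the same way, find a large $N^0 \ge M^0$ and $b, b' \in N^0$, realizing $p$ and $q$ respectively, such that $(b, b')$ realizes $u_C \otimes u_C$ for every limit model $C$ with $A \le C \le M^0$.

For $\ell < 2$, take a $\prec$-increasing filtration of $M^\ell$ by limit models that starts with $A$. By Lemmas \ref{dom} and \ref{res}, after enlarging $N^\ell$ there is a resolution of $M^\ell \le N^\ell$ by dominating pairs that uses this filtration. Choose a limit ordinal $j$ with $b, b' \in N_j^0$ and $a, a' \in N_j^1$.

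Both $M_j^0$ and $M_j^1$ are $(\lambda, j)$-limit over $A$, so they are isomorphic over $A$. Any such isomorphism sends the type of $(b, b')$ to the type of $(a, a')$. Hence there are a small $D_0 \ge N_j^1$ and a map $g : N_j^0 \to D_0$ with $g[M_j^0] = M_j^1$, $g(b) = a$ and $g(b') = a'$. Enlarging $D_0$, we may assume that it contains a limit model $A_1 \ge M_j^1$ such that $a \in A_1$ and $a'$ realizes $u_{A_1}$.

Apply Lemma \ref{merge} to the tails from $j$ of the two resolutions, the tower $\seq{(M_j^1, a), (A_1, a')}$, the map $g$, and the inclusion of $N_j^1$ in $D_0$. Rename so that the resulting map $g^1$ is an inclusion. The types of $a$ and $a'$ over $M^*$ extend $r$. They are based on $M_j^1$, hence on $A$. Their restrictions to $g^0[M^0]$ are $g^0(p)$ and $g^0(q)$, so they are distinct. $\dagger_{\text{Claim}}$

Let $\kappa \le \lambda^+$ be the least cardinal with $2^\kappa > \lambda^+$. We build an increasing continuous chain of saturated models $\seq{L_\alpha : \alpha \le \kappa}$ above $A$, and types $r_\eta \in X(L_\alpha)$ for $\eta \in {}^\alpha 2$. The types increase along branches, and $r_{\eta ^\frown 0} \ne r_{\eta ^\frown 1}$. Along each branch we also keep a coherent system of realizations.

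At a successor stage, apply the claim to each $r_\eta$. This gives at most $\lambda^+$ extensions of $L_\alpha$. Amalgamate them over $L_\alpha$ into a saturated model $L_{\alpha+1}$, and extend the types to $L_{\alpha+1}$ by large extension. At a limit stage, let $r_\eta$ be the type realized in the direct limit along $\eta$. By Corollary \ref{union}, $L_\alpha$ is saturated and $r_\eta \in X(L_\alpha)$.

In the end there are $2^\kappa$ types over $L_\kappa$, contradicting stability in $\lambda^+$. So $\K$ is tame over saturated models.

Now let $M$ be any large model with a filtration by limit models, and let $p, q \in \gS(M)$ agree on small submodels. Realize them by $a$ and $b$ in a common large extension $N$. Enlarging $N$, take a resolution of $M \le N$ by dominating pairs. Passing to a tail, we may assume that $a, b \in N_0$.

Apply Lemma \ref{merge} with $n = 1$, $D_0 = N_0$ and the tower $\seq{(M_0, a)}$. It shows that $p$ extends to a type that is based on $M_0$, over some saturated extension of $M$. The same holds for $q$. Amalgamate the two saturated models over $M$ into a saturated $M^*$, and extend both types to $M^*$ by large extension. The resulting types are based on $M_0$ and agree on $M_0$. By the first part they are equal, so $p = q$.
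\end{proof}

We can now prove the main theorem. The implication from (\ref{m2}) to (\ref{m1}) is a variation on known upward transfers \cite{bkv, ss-tame}. The new content is the converse.

\begin{thm}\label{main}
Let $\K$ be a $\lambda$-superstable AEC. The following are equivalent:
\begin{enumerate}
\item\label{m1} $\K$ is $\lambda^+$-superstable.
\item\label{m2} $\K$ has amalgamation in $\lambda^+$ and is $(\lambda, \lambda^+)$-weakly tame.
\item\label{m3} $\K$ has amalgamation in $\lambda^+$ and is tame over every large model that has a filtration by limit models.
\end{enumerate}
If $\K$ is categorical in $\lambda$, then (\ref{m3}) says that $\K$ has amalgamation in $\lambda^+$ and is $(\lambda, \lambda^+)$-tame.
\end{thm}
\begin{proof} \
\begin{itemize}
\item \underline{(\ref{m1}) implies (\ref{m3})}: By Lemmas \ref{ss-ext} and \ref{main-lem}.
\item \underline{(\ref{m3}) implies (\ref{m2})}: Saturated models have such filtrations.
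\item \underline{(\ref{m2}) implies (\ref{m1})}: Every large model embeds into the saturated one, which gives joint embedding in $\lambda^+$. By Lemma \ref{based}(2) there is a nonalgebraic type over the saturated model, so there are no maximal models in $\lambda^+$. By Lemma \ref{based}(1) and weak tameness, a type over the saturated model is determined by an ordinal $j$ and a type over the $j$th member of a fixed filtration. Together with amalgamation, this gives stability in $\lambda^+$. So Hypothesis \ref{hyp} holds.

Let $\seq{M^i : i \le \delta}$ be a $\prec$-increasing continuous chain of large models, with $\delta < \lambda^{++}$ limit, and let $q \in \gS(M^\delta)$. There is a saturated model between $M^i$ and $M^{i+1}$ for each $i$. By Corollary \ref{union}, $M^\delta$ is saturated and $q$ is based on some $A \le M^i$, $i < \delta$. We check that $q$ does not $\lambda^+$-split over $M^i$.

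Let $f : N_1 \cong N_2$ fix $M^i$, where $M^i \le N_\ell \le M^\delta$. By amalgamation, $f$ extends to $f' : M^\delta \to M'$ for some saturated $M' \ge M^\delta$. Let $q' \in \gS(M')$ extend $q \rest A$ and be based on $A$. By weak tameness, $q'$ extends both $q$ and $f'(q)$. Restricting to $N_2$ gives $f(q \rest N_1) = q \rest N_2$.
\end{itemize}
For the last statement, note that if $\K$ is categorical in $\lambda$, then every small model is a limit model.
\end{proof}

\begin{cor}\label{frame-cor}
Let $\K$ be an AEC and let $\lambda \ge \LS(\K)$. If there are a good $\lambda$-frame on $\K_\lambda$ and a good $\lambda^+$-frame on $\K_{\lambda^+}$, then $\K$ is $(\lambda, \lambda^+)$-weakly tame. If $\K$ is also categorical in $\lambda$, then $\K$ is $(\lambda, \lambda^+)$-tame.
\end{cor}
\begin{proof}
Apply Theorem \ref{frame-ss} in $\lambda$ and in $\lambda^+$, and then Theorem \ref{main}.
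\end{proof}

\begin{remark}
By \cite[6.9]{bv}, a good $\lambda$-frame on $\K_\lambda$ induces a good $\lambda^+$-frame on $\K_{\lambda^+}$ whenever $\K$ is $(\lambda, \lambda^+)$-tame and has amalgamation in $\lambda^+$. So if $\K$ has a categorical good $\lambda$-frame on $\K_\lambda$, then it is a theorem of ZFC that the following are equivalent: the existence of a good $\lambda^+$-frame on $\K_{\lambda^+}$; $\lambda^+$-superstability; and $(\lambda, \lambda^+)$-tameness together with amalgamation in $\lambda^+$.

For type-full frames, the comparison in \cite[6.8]{vasey} also holds in ZFC. By Corollary \ref{union}, the induced frame and any given good $\lambda^+$-frame restrict to categorical good frames on the saturated models. These restrictions coincide, because categorical good frames with the same models and basic types are equal (see \cite[\S 2]{vasey}).
\end{remark}

\section{When is stability in $\lambda^+$ enough?}\label{stable-sec}

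We return to Hypothesis \ref{hyp} and give two situations in which it already implies tameness.

\begin{lem}\label{cuts}
If $\lambda^{\aleph_0} > \lambda^+$, then $\K$ has large extension.
\end{lem}
\begin{proof}
Suppose that $q \in \gS(M)$ is based on $A$, but that for some saturated $N \ge M$ no extension of $q$ to $N$ is based on $A$. Then the same holds for every saturated $N' \succ M$, because $N$ embeds into $N'$ over $M$.

For $\eta \in {}^{<\omega} \lambda$, choose saturated models $L_\eta \prec U_\eta$ such that $A \le L_{\seq{}}$ and
\[
L_\eta \le L_{\eta ^\frown \xi} \prec U_{\eta ^\frown \xi} \le L_{\eta ^\frown \zeta} \le U_\eta \qquad \text{for } \xi < \zeta < \lambda .
\]
To do this, build a suitable chain above $L_\eta$ and embed it into $U_\eta$ by universality.

For $x \in {}^\omega \lambda$, the model $M_x := \bigcup_n L_{x \rest n}$ is saturated by Corollary \ref{union}. Let $q_x$ be the image of $q$ under an isomorphism $M \cong M_x$ over $A$, and extend $q_x$ arbitrarily to $r_x \in \gS(U_{\seq{}})$.

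Suppose that $x$ precedes $y$ lexicographically and that they first differ at $n$. Put $\eta := x \rest (n+1)$ and $\xi := x(n+1)$. Then
\[
M_x \le U_{\eta ^\frown \xi} \le L_{\eta ^\frown (\xi+1)} \prec U_{\eta ^\frown (\xi+1)} \le U_\eta \le M_y .
\]
So $M_x \prec M_y$. Therefore $r_x \rest M_y$ is not based on $A$, whereas $r_y \rest M_y = q_y$ is. We get $\lambda^{\aleph_0}$ distinct types over $U_{\seq{}}$, contradicting stability in $\lambda^+$.
\end{proof}

In the second situation we can recover uniqueness of amalgams. We use the following form of the weak diamond.

\begin{fact}[{\cite{ds}}]\label{ds-fact}
Assume $2^\lambda < 2^{\lambda^+}$. Let $g_\eta : \lambda^+ \to \lambda^+$ for $\eta \in {}^{\lambda^+} 2$, and let $C \subseteq \lambda^+$ be a club. Then there are $\delta \in C$ and $\eta, \nu$ such that $\eta \rest \delta = \nu \rest \delta$, $\eta(\delta) \ne \nu(\delta)$, and $g_\eta \rest \delta = g_\nu \rest \delta$.
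\end{fact}

\begin{defin}
A pair $(S, P)$ over $A$ has \emph{uniqueness} if the following holds. Let $B \ge A$ be small. For $\ell < 2$, let $D_\ell \ge P$ be small and let $e_\ell : B \to D_\ell$ fix $A$, with $S$ generic over $e_\ell[B]$. Then there are maps $g_\ell$ from $D_\ell$ into a common model such that $g_0 \rest P = g_1 \rest P$ and $g_0 e_0 = g_1 e_1$.
\end{defin}

\begin{lem}\label{wd}
If $2^\lambda < 2^{\lambda^+}$, then over every limit model $A$ there is a pair $(S, P)$ with uniqueness such that $A \prec P$.
\end{lem}
\begin{proof}
Suppose not. By Corollary \ref{uq-lim}, there is no such pair over any limit model. Fix a filtration $\seq{M_i : i < \lambda^+}$ of $\Mm$ by limit models, with $M_{i+1}$ a $(\lambda, \omega)$-limit over $M_i$.

For $\eta \in {}^i 2$ and $i < \lambda^+$, we build a pair $(S^\eta, N_\eta)$ and an isomorphism $k_\eta$ from $M_i$ onto the base of $S^\eta$. Along each branch, the pairs form a full chain and the maps $k_\eta$ increase. We arrange that the universe of $N_\eta$ is the ordinal $\lambda \cdot (1+i)$. At limit levels we take unions.

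If $i$ is not a limit, define both immediate successors of $\eta$ using Lemma \ref{full}(\ref{succ}) and Fact \ref{basic-fact}(\ref{bnf}).

If $i$ is a limit, then $(S^\eta, N_\eta)$ does not have uniqueness, by Lemma \ref{full}(\ref{full-univ}) and our assumption. Take witnesses $B$, $D_\ell$, $e_\ell$. By genericity and Lemma \ref{full}(\ref{succ}), there are $N_{\eta ^\frown \ell} \ge D_\ell$ and a successor $S^{\eta ^\frown \ell}$ of $S^\eta$ in it whose base is $(\lambda, \omega)$-limit over $e_\ell[B]$. By Fact \ref{basic-fact}(\ref{bnf}), there is $e : B \to M_{i+1}$ such that $e k_\eta = \id$ and $M_{i+1}$ is $(\lambda, \omega)$-limit over $e[B]$. By the same fact, we can choose $k_{\eta ^\frown \ell}$ with $k_{\eta ^\frown \ell} \, e = e_\ell$. This map extends $k_\eta$.

For a branch $\eta \in {}^{\lambda^+} 2$, let $N_\eta$ and $k_\eta : \Mm \to N_\eta$ be the unions along $\eta$. By Remark \ref{univ}, there is $g_\eta : N_\eta \to \Nn$ with $g_\eta k_\eta = \id$. Identify the universe of $\Nn$ with $\lambda^+$, and apply Fact \ref{ds-fact} to the club of limit $\delta$ with $\lambda \cdot (1 + \delta) = \delta$. We get branches $\eta, \nu$ that split at a node $\rho$ of limit length, say with $\eta$ extending $\rho ^\frown 0$, such that $g_\eta$ and $g_\nu$ agree on $N_\rho$. For the witnesses chosen at $\rho$ we have $g_\eta e_0 = e = g_\nu e_1$. This contradicts the choice of these witnesses.
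\end{proof}

\begin{thm}\label{stable-thm}
Let $\K$ be a $\lambda$-superstable AEC with amalgamation in $\lambda^+$. Assume $\lambda^{\aleph_0} > \lambda^+$ or $2^\lambda < 2^{\lambda^+}$. Then the conditions of Theorem \ref{main} hold if and only if $\K$ is stable in $\lambda^+$.
\end{thm}
\begin{proof}
Stability in $\lambda^+$ is part of condition (\ref{m1}). Conversely, assume stability in $\lambda^+$. We prove condition (\ref{m3}). If $\lambda^{\aleph_0} > \lambda^+$, it follows from Lemmas \ref{cuts} and \ref{main-lem}.

Assume $2^\lambda < 2^{\lambda^+}$. Let $M$ have a filtration by limit models. Let $N \ge M$ be large, and let $a, b \in N$ have the same type over every small submodel of $M$. By Lemmas \ref{wd} and \ref{res}, after enlarging $N$ there is a resolution of $M \le N$ by pairs with uniqueness. We may assume $a, b \in N_0$.

We build increasing continuous chains of small models $D_j$ and of maps $g_j, h_j : N_j \to D_j$, such that $g_j$ and $h_j$ agree on $M_j$ and $g_0(a) = h_0(b)$. Stage $0$ is possible because $\tp(a/M_0) = \tp(b/M_0)$.

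At a successor stage, Lemma \ref{extend}(\ref{gen-ext}) extends $g_j$ and $h_j$ to maps from $N_{j+1}$ into small extensions $D'$ and $D''$ of $D_j$, so that both images of $S_j$ are generic over $D_j$. Since $(S_j, P_j)$ has uniqueness, we can amalgamate $D'$ and $D''$ over $D_j$ so that the two maps agree on $P_j$. In particular they agree on $M_{j+1}$.

The maps $\bigcup_j g_j$ and $\bigcup_j h_j$ show that $\tp(a/M) = \tp(b/M)$.
\end{proof}

If $\lambda^{\aleph_0} = 2^\lambda$, then one of the two arithmetic hypotheses must hold: either $2^\lambda > \lambda^+$, or $2^\lambda = \lambda^+ < 2^{\lambda^+}$. This gives a statement with no assumption on the continuum function.

\begin{cor}
Let $\lambda$ be $\aleph_0$ or a strong limit cardinal of countable cofinality. Let $\K$ be a $\lambda$-superstable AEC with amalgamation in $\lambda^+$. Then $\K$ is stable in $\lambda^+$ if and only if it is $(\lambda, \lambda^+)$-weakly tame. If $\K$ is categorical in $\lambda$, these conditions are also equivalent to $(\lambda, \lambda^+)$-tameness.
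\end{cor}

We close with two questions that we have not been able to answer.

\begin{question} \
\begin{enumerate}
\item Does Theorem \ref{stable-thm} hold with no arithmetic hypothesis? By Lemma \ref{main-lem}, it would suffice to derive large extension from Hypothesis \ref{hyp}.
\item Can categoricity in $\lambda$ be dropped from the second assertion of Corollary \ref{frame-cor}? By Theorem \ref{main}, a counterexample would involve a large model with no filtration by limit models.
\end{enumerate}
\end{question}

\end{document}
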